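\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PC}{\mathcal{PC}(\eta)}

\title{A short proof of the axial characterization of pseudo-composition algebras and train algebras of rank 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorshkov, Mamontov, and Staroletov proved that a primitive $\PC$-axial algebra is a pseudo-composition algebra if $\eta=-1$ and a train algebra of rank~3 otherwise. We give a short proof in which products are computed only modulo the line spanned by an axis. It needs neither the description of 2-generated subalgebras nor the associativity of a bilinear form, and it also covers characteristic~3.

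As an application, we recover their theorem on 3-generated algebras without a computer.
\end{abstract}

{\bf MSC classes:} 17A99, 17C27, 17D92

\section{Introduction}
Let $A$ be a commutative algebra over a field $\F$ of characteristic different from~2, and write $x^3=x^2x$. This note concerns two classes of algebras in which $x^3$ is a linear combination of $x$ and $x^2$. Their general theory is developed in~\cite{W99}.

One calls $A$ a {\it pseudo-composition algebra} if $x^3=(x,x)x$ holds identically for some non-zero symmetric bilinear form $(\cdot,\cdot)$; see~\cite{MO93}. One calls $A$ a {\it train algebra of rank~$3$} if
$$x^3+\lambda_1w(x)x^2+\lambda_2w(x)^2x=0$$
holds identically for some $\lambda_1,\lambda_2\in\F$ and some non-zero algebra homomorphism $w:A\to\F$. This notion goes back to Etherington~\cite{Eth39}. As in~\cite{GMS}, the degree of the identity is not required to be minimal.

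We next recall the axial terminology of Hall, Rehren, and Shpectorov~\cite{HRS1,HRS2} for the one fusion law that we need. Fix $\eta\in\F\setminus\{1,\frac12\}$. For $a\in A$, let $ad_a$ be the operator of multiplication by $a$, and let $A_\lambda(a)$ be its $\lambda$-eigenspace. Angular brackets denote linear span. A non-zero idempotent $a$ is a {\it primitive axis} if
$$A=\langle a\rangle\oplus A_\eta(a)\oplus A_{1/2}(a)$$
and each product $A_\lambda(a)A_\mu(a)$ lies in the sum of the eigenspaces listed in the entry $(\lambda,\mu)$ of Table~\ref{t:1}. We then decompose $x\in A$ as
$$x=\varphi_a(x)a+x_\eta+x_{1/2},\qquad \varphi_a(x)\in\F,\quad x_\lambda\in A_\lambda(a).$$
A {\it primitive $\PC$-axial algebra} is a commutative algebra generated by a non-empty set of primitive axes. Its dimension may be infinite.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
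\hline
$\ast$&$1$&$\eta$&$\frac12$\\ \hline\hline
$1$&$1$&$\eta$&$\frac12$\\ \hline
$\eta$&$\eta$&$1$&$\frac12$\\ \hline
$\frac12$&$\frac12$&$\frac12$&$1,\eta$\\ \hline
\end{tabular}
\caption{The fusion law $\PC$}\label{t:1}
\end{table}

This law comes from the Peirce decompositions in the two classes above~\cite{W99}. Gorshkov, Mamontov, and Staroletov discovered that, in turn, it forces the cubic identities.

\begin{theorem}\label{th:1}
Let $\operatorname{char}\F\neq2$, let $\eta\in\F\setminus\{1,\frac12\}$, and let $A$ be a primitive $\PC$-axial algebra over $\F$.
\begin{enumerate}[$(i)$]
\item For $\eta=-1$, the algebra $A$ is a pseudo-composition algebra.
\item For $\eta\neq-1$, the algebra $A$ is a train algebra of rank $3$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{GMS}, where characteristic 3 is also excluded. The proof given there starts with the multiplication table of the subalgebra generated by two axes. It goes on to construct a Frobenius form, to evaluate this form on Peirce components, and to find an exact formula for $a(xy)+x(ay)+y(ax)$, where $a$ is an axis. Afanasev~\cite{Af} carried these computations over to a more general fusion law with three eigenvalues.

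Our observation is that the coefficient of $a$ in this formula never has to be computed. Modulo $\langle a\rangle$, the formula can be read off from Table~\ref{t:1}. The missing information is supplied by symmetry, because
\begin{equation}\label{e:lines}
\langle a\rangle\cap\langle b\rangle=0\quad\text{for distinct non-zero idempotents $a$ and $b$.}
\end{equation}
Indeed, $b=ta$ would give $t^2=t\neq0$, and so $b=a$. The same congruence, together with~\eqref{e:lines}, also yields the two numerical facts that we need about a pair of axes. In particular, $(ab)^2$ never appears, and the cases $(i)$ and $(ii)$ are separated only at the very end.

The note is self-contained, but several ingredients are borrowed. Spanning an algebra by axes with the help of Miyamoto involutions is an idea of~\cite{HRS2}, and defining a form by projections on a basis of axes is an idea of~\cite{HSS}. The plan of verifying the linearized identity on axes is that of~\cite{GMS}. Our Lemma~\ref{l:mod} is a weak form of \cite[Lemma~3.3]{GMS}, and its proof reverses the classical derivation of Peirce rules from an identity. The assertions of Proposition~\ref{p:pair} are \cite[Propositions~1$(iv)$ and~5$(i)$]{GMS}. Their original proofs also interchange the two axes, in order to settle degenerate cases.

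The second theorem of~\cite{GMS} was obtained from multiplication tables and calculations in GAP. It plays no part in the proof of Theorem~\ref{th:1}, but it too has a short proof, which we include.

\begin{theorem}[{\cite[Theorem~1.2]{GMS}}]\label{th:2}
In the setting of Theorem~\ref{th:1}, let $A$ be generated by primitive axes $a$, $b$, $c$. Put $\alpha=\varphi_a(b)$, $\beta=\varphi_b(c)$, $\gamma=\varphi_c(a)$, and $\psi=\varphi_a(bc)$. Then $A=\langle a,b,c,ab,bc,ac,a(bc),b(ac)\rangle$, so that $\dim A\leq8$, and
\begin{enumerate}[$(i)$]
\item $A_\eta(a)$ is spanned by $\alpha a+b-2ab$, $\gamma a+c-2ac$, and $\psi a+bc-2a(bc)$;
\item $A_{1/2}(a)$ is spanned by $\alpha(\eta-1)a-\eta b+ab$, $\gamma(\eta-1)a-\eta c+ac$, $\psi(\eta-1)a-\eta bc+a(bc)$, and
$$(2\eta^2-1)(2\psi-\beta)a-\eta\gamma b+(\eta-2\eta^2)\alpha c-bc+2b(ac).$$
\end{enumerate}
\end{theorem}

Section~2 contains the basic congruence and the facts about pairs of axes. Theorem~\ref{th:1} is deduced in Section~3, and Theorem~\ref{th:2} in Section~4.

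\section{Pairs of primitive axes in $\PC$-axial algebras}
From now on, $\F$, $\eta$, and $A$ are as in Theorem~\ref{th:1}. Define a symmetric trilinear map by
$$T(x,y,z)=x(yz)+y(xz)+z(xy).$$
Let $a$ be a primitive axis. The map $\varphi_a$ is linear, $\varphi_a(a)=1$, and $\varphi_a(ax)=\varphi_a(x)$. Checking on the three eigenspaces, we see that
\begin{equation}\label{e:min}
(ad_a-\eta)(2ax-x)=(1-\eta)\varphi_a(x)a.
\end{equation}
Since $T(a,a,x)=2a(ax)+ax$, this can be rewritten as
\begin{equation}\label{e:aax}
T(a,a,x)=2(1+\eta)ax-\eta x+(1-\eta)\varphi_a(x)a.
\end{equation}
In this section, $\equiv$ denotes congruence modulo the subspace $\langle a\rangle$.

\begin{lem}\label{l:mod}
If $a$ is a primitive axis and $x,y\in A$, then
$$T(a,x,y)\equiv(1+\eta)\bigl(xy+\varphi_a(x)ay+\varphi_a(y)ax\bigr)-\eta\bigl(\varphi_a(x)y+\varphi_a(y)x\bigr).$$
\end{lem}
\begin{proof}
Both sides are symmetric and bilinear in $x$ and $y$. For $y=a$, both are congruent to $2(1+\eta)ax-\eta x$, by~\eqref{e:aax}. So we may take $x\in A_\lambda(a)$ and $y\in A_\mu(a)$ with $\lambda,\mu\in\{\eta,\frac12\}$. The claim then reads
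$$a(xy)\equiv(1+\eta-\lambda-\mu)xy.$$
This is what the fusion law says. If $\lambda=\mu=\eta$, then $xy\in\langle a\rangle$, so both sides are congruent to zero. If $\lambda\neq\mu$, then $a(xy)=\frac12xy$. If $\lambda=\mu=\frac12$, then $a(xy)\equiv\eta xy$.
\end{proof}

\begin{prop}\label{p:pair}
Any two primitive axes $a$ and $b$ satisfy
$$\varphi_a(b)=\varphi_b(a)\qquad\text{and}\qquad(1+\eta)\varphi_a(b)=1+\eta.$$
\end{prop}
\begin{proof}
Put $\alpha=\varphi_a(b)$ and $\beta=\varphi_b(a)$. If $a=b$, then $\alpha=\beta=1$, so let $a\neq b$. We evaluate $T(b,b,a)=T(a,b,b)$ by~\eqref{e:aax} for the axis $b$ and by Lemma~\ref{l:mod} for the axis $a$:
$$2(1+\eta)ab+(1-\eta)\beta b\equiv(1+\eta)(b+2\alpha ab)-2\eta\alpha b.$$
After rearranging, this becomes
\begin{equation}\label{e:pair}
(1+\eta)(1-\alpha)(2ab-b)\equiv(1-\eta)(\alpha-\beta)b.
\end{equation}

Apply the operator $ad_a-\eta$, which preserves $\langle a\rangle$. By~\eqref{e:min}, it sends the left side into $\langle a\rangle$. As $\eta\neq1$, it follows that
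$$u=(\alpha-\beta)(ab-\eta a-\eta b)\in\langle a\rangle.$$
Interchanging $a$ and $b$ only changes the sign of $u$. Hence $u\in\langle b\rangle$ as well, and $u=0$ by~\eqref{e:lines}. Therefore $0=\varphi_a(u)-\varphi_b(u)=(1-\eta)(\alpha-\beta)^2$, and so $\alpha=\beta$.

Now~\eqref{e:pair} shows that
$$v=(1+\eta)(1-\alpha)(2ab-a-b)\in\langle a\rangle.$$
Since $v$ is symmetric in $a$ and $b$, we get $v=0$ in the same way. Thus $0=\varphi_a(v)=-(1+\eta)(1-\alpha)^2$, which gives the second equality.
\end{proof}

By Table~\ref{t:1}, a primitive axis $a$ defines a $\mathbb{Z}_2$-grading of $A$ with odd part $A_{1/2}(a)$. Hence $\tau_a:x\mapsto x-2x_{1/2}$ is an automorphism, known as the {\it Miyamoto involution}. Like every automorphism, it permutes the primitive axes.

\begin{lem}\label{l:span}
Let $Y$ be a set of primitive axes such that $b^{\tau_a}\in Y$ for all $a,b\in Y$. Then $\langle Y\rangle$ is a subalgebra. In particular, $A$ has a basis of primitive axes.
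\end{lem}
\begin{proof}
For $a,b\in Y$, decompose $b$ with respect to $a$. Then $2b_{1/2}=b-b^{\tau_a}$, so
$$ab=\eta b+(1-\eta)\varphi_a(b)a+(\tfrac12-\eta)b_{1/2}\in\langle Y\rangle.$$
If $Y$ is the set of all primitive axes, then the subalgebra $\langle Y\rangle$ contains the generators and hence equals $A$.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}
Choose a basis $\mathcal{B}$ of $A$ consisting of primitive axes. Define a linear form $w$ and a bilinear form $(\cdot,\cdot)$ on $A$ by
$$w(a)=1,\qquad(a,b)=\varphi_a(b)\qquad(a,b\in\mathcal{B}).$$
Both are non-zero. By Proposition~\ref{p:pair} and linearity, $(\cdot,\cdot)$ is symmetric and
\begin{equation}\label{e:forms}
(a,x)=\varphi_a(x),\qquad(1+\eta)w(x)=(1+\eta)\varphi_a(x)\qquad(a\in\mathcal{B},\ x\in A).
\end{equation}
We claim that the cubic map
$$f(x)=x^3-(1+\eta)w(x)x^2+\eta(x,x)x$$
is zero. Clearly, it vanishes on $\mathcal{B}$. Its linearization is the symmetric trilinear map
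\begin{align*}
D(x,y,z)=T(x,y,z)&-(1+\eta)\bigl(w(x)yz+w(y)xz+w(z)xy\bigr)\\
&+\eta\bigl((y,z)x+(x,z)y+(x,y)z\bigr).
\end{align*}
In view of~\eqref{e:forms}, Lemma~\ref{l:mod} says that $D(a,x,y)\in\langle a\rangle$ for all $a\in\mathcal{B}$ and $x,y\in A$. Since $D$ is symmetric,
$$D(a,b,c)\in\langle a\rangle\cap\langle b\rangle\cap\langle c\rangle\qquad(a,b,c\in\mathcal{B}).$$
By~\eqref{e:lines}, this intersection is zero unless $a=b=c$, and in that case $D(a,a,a)=3f(a)=0$. Hence $D=0$. The expansion
$$f(x+y)=f(x)+D(x,x,y)+D(x,y,y)+f(y)$$
now shows that $f$ is additive. As $f(ta)=t^3f(a)=0$ for $t\in\F$ and $a\in\mathcal{B}$, the claim follows.

If $\eta=-1$, then $f=0$ is the identity $x^3=(x,x)x$. This proves $(i)$.

If $\eta\neq-1$, then~\eqref{e:forms} gives $\varphi_a=w$ for all $a\in\mathcal{B}$. Thus $w(ay)$, $(a,y)$, and $w(a)w(y)$ all equal $\varphi_a(y)$. By linearity, $w(xy)=(x,y)=w(x)w(y)$ for all $x,y\in A$. So $w$ is a non-zero algebra homomorphism, and $f=0$ is the identity
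$$x^3-(1+\eta)w(x)x^2+\eta w(x)^2x=0.$$
This proves $(ii)$.\qed

\section{Algebras with three generating axes}
We keep the notation of Section~3. The Frobenius property of the form \cite[Proposition~4]{GMS}, which we have not used so far, now comes out as a consequence.

\begin{lem}\label{l:frob}
For every primitive axis $a$ and all $x,y,z\in A$, we have $(a,x)=\varphi_a(x)$ and $(xy,z)=(x,yz)$.
\end{lem}
\begin{proof}
For $e\in\mathcal{B}$, we have $(a,e)=\varphi_e(a)=\varphi_a(e)$, which gives the first equality. If $\eta\neq-1$, both sides of the second equal $w(x)w(y)w(z)$. Let $\eta=-1$. For $x\in A_\eta(a)$ and $z\in A_{1/2}(a)$, we have $(a,x)=(a,z)=0$ and $T(a,x,z)=(1+\eta)xz=0$. Hence $0=D(a,x,z)=-(x,z)a$. The eigenspaces of $ad_a$ are therefore pairwise orthogonal, so $ad_a$ is self-adjoint. Since the primitive axes span $A$, every $ad_y$ is self-adjoint.
\end{proof}

The last step of the next proof uses a subspace invariant under Miyamoto involutions, a device taken from~\cite{DRS} and also employed in~\cite{Af}.

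\begin{proof}[Proof of Theorem~\ref{th:2}]
Put $V=\langle a,b,c,ab,bc,ac,a(bc),b(ac)\rangle$. Since $D(a,b,c)=0$, the sum $a(bc)+b(ac)+c(ab)$ lies in the span of the first six of these elements. So $V$ does not depend on the order of the generators. All Peirce components below are taken with respect to $a$. Note that $\varphi_a(c)=\gamma$ by Proposition~\ref{p:pair}.

For every $x\in A$,
$$\varphi_a(x)a+x-2ax=(1-2\eta)x_\eta,\qquad\varphi_a(x)(\eta-1)a-\eta x+ax=(\tfrac12-\eta)x_{1/2}.$$
Taking $x=b,c,bc$, we see that the vectors in $(i)$ and the first three vectors in $(ii)$ lie in the stated eigenspaces. Together with $a$, they span $\langle a,b,c,ab,bc,ac,a(bc)\rangle$.

To treat the last vector in $(ii)$, put
$$z=b(2ac-c)-\eta\gamma b+(\eta-2\eta^2)\alpha c.$$
We have $2ac-c=\gamma a+(2\eta-1)c_\eta$. By the fusion law, the $\eta$-components of $ba$ and $bc_\eta$ are $\eta b_\eta$ and $\alpha\eta c_\eta$, respectively. Hence $z_\eta=0$. We claim that
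$$\varphi_a(z)=(1-2\eta^2)(2\psi-\beta).$$
If $\eta\neq-1$, then $\varphi_a$ is the homomorphism $w$, it takes the value 1 on all primitive axes, and $\alpha=\beta=\gamma=\psi=1$. So both sides equal $1-2\eta^2$. If $\eta=-1$, then Lemma~\ref{l:frob} and~\eqref{e:min} give
$$\varphi_a(2b(ac))=(2a(ab),c)=(2\alpha a+b-ab,c)=2\alpha\gamma+\beta-\psi,$$
so $\varphi_a(z)=(2\alpha\gamma+\beta-\psi)-\psi+\alpha\gamma-3\alpha\gamma=\beta-2\psi$. This proves the claim. Thus the last vector in $(ii)$ is $z-\varphi_a(z)a=z_{1/2}$.

This vector involves $b(ac)$ with coefficient 2. Consequently $V$ is spanned by $a$ and the seven listed vectors, all of which lie in the stated eigenspaces of $ad_a$. In particular $aV\subseteq V$, and by symmetry $bV\subseteq V$ and $cV\subseteq V$. The whole theorem follows once we show that $V=A$.

Let $Y$ be the set of primitive axes $y\in V$ with $yV\subseteq V$. It contains $a$, $b$, and $c$. For $x,y\in Y$, the involution $\tau_x$ is a polynomial in $ad_x$, so $V^{\tau_x}=V$. Hence $y^{\tau_x}\in V$ and $y^{\tau_x}V=(yV)^{\tau_x}\subseteq V$, that is, $y^{\tau_x}\in Y$. By Lemma~\ref{l:span}, $\langle Y\rangle$ is a subalgebra, and therefore $A=\langle Y\rangle\subseteq V$.
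\end{proof}

\end{document}
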